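\documentclass[a4paper, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZM}{\mathcal{Z}(M)}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\KP}{\mathrm{Knapsack}}
\newcommand{\IKP}{\mathrm{Knapsack}^+}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title[Knapsack in abelian-by-cyclic groups]{A dichotomy for knapsack in abelian-by-cyclic groups}
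\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there are algebraic numbers $\alpha$ for which the knapsack problem is undecidable in the metabelian group $T(\alpha) = \Z[\alpha,\alpha^{-1}] \rtimes \Z \le \GL(2,\C)$. This answers a question of Ganardi, Lohrey, and Zetzsche. It follows from a dichotomy for all finitely generated abelian-by-cyclic groups $G = A \rtimes \Z$. Suppose that a power of the generator of $\Z$ acts as a rational scalar on the largest finite-dimensional submodule of $\Q \otimes A$. Then knapsack is decidable in $A^m \rtimes \Z$ for all $m$, and also in $(\Z/2\Z) \wr G$. In every other case it is undecidable in $A^m \rtimes \Z$ for all large $m$, and also in $(\Z/2\Z) \wr G$. As a consequence, for a virtually polycyclic group $G$, knapsack is decidable in $(\Z/2\Z) \wr G$ if and only if $G$ is virtually abelian. Moreover, decidability of knapsack is not a quasi-isometry invariant of finitely presented metabelian groups.
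\end{abstract}

\maketitle

\section{Introduction}

\subsection{The knapsack problem}
Let $G$ be a finitely generated (f.g.) group. An instance of the \emph{knapsack problem} for $G$ is an equation $g_1^{x_1} \cdots g_d^{x_d} = h$ with $g_1, \ldots, g_d, h \in G$ and distinct variables $x_i$, and one has to decide whether it can be solved in $\N^d$. The problem goes back to Myasnikov, Nikolaev, and Ushakov \cite{MNU}. Among metabelian groups both decidable and undecidable cases occur:
\begin{itemize}
\item Knapsack is $\NP$-complete for the wreath product $\Z \wr \Z$ \cite{GKLZ} and for the solvable Baumslag-Solitar groups $\BS(1,q)$ with $q \ge 2$ \cite{GLZ}.
\item It is decidable for the discrete Heisenberg group, and undecidable for a sufficiently large direct power of this group \cite{KLZ}.
\item It is undecidable for certain abelian-by-cyclic groups \cite{MT,Dong}. Dong's proof \cite{Dong} simulates multiplication by congruences modulo $(t-1)^2$ and $(t-1)^3$, that is, by a unipotent action of the cyclic quotient $\langle t \rangle$.
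\end{itemize}
The groups in the first item belong to one family. For $\alpha \in \C \setminus \{0\}$, let $T(\alpha)$ be the group generated by
\[
\begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix} \quad\text{and}\quad \begin{pmatrix} \alpha & 0 \\ 0 & 1 \end{pmatrix}.
\]
Then $T(q) \cong \BS(1,q)$, and $T(\alpha) \cong \Z \wr \Z$ for transcendental $\alpha$. Ganardi, Lohrey, and Zetzsche \cite{GLZ} asked whether knapsack is decidable for every $T(\alpha)$. In these groups the generator $t$ acts by multiplication on a field, so there is no unipotent action to exploit.

Our first main result gives a negative answer, and determines exactly for which $\alpha$ the answer stays positive when one passes to roots (Theorem~\ref{thm-T}). If $\alpha$ is transcendental or has a rational power, then knapsack is decidable for $T(\alpha)$. For \emph{every} other $\alpha$, it is undecidable for $T(\sqrt[m]{\alpha})$ as soon as $m$ is large enough. For example, it is undecidable for the polycyclic group $T(\beta)$, where $\beta$ is a root of $x^{2m} - x^m - 1$ and $m$ is large.

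We deduce this from our second main result, a dichotomy for all f.g.\ abelian-by-cyclic groups $A \rtimes \Z$ (Theorem~\ref{thm-dichotomy}). We say that $A$ is of \emph{scalar type} if a power of $t$ acts as a rational scalar on the largest finite-dimensional submodule of $\Q \otimes A$. We show that knapsack is decidable in all groups $A^m \rtimes \Z$ if and only if $A$ is of scalar type. Hence the known decidable examples, in which $t$ acts freely or as a scalar, are essentially the only ones that remain decidable when copies of $A$ are added. It also follows that decidability of knapsack is not a quasi-isometry invariant of finitely presented metabelian groups (Corollary~\ref{cor-qi}).

\subsection{Intersection knapsack and wreath products}
The same dichotomy has a form that does not involve copies of $A$. Bergstr\"a{\ss}er, Ganardi, and Zetzsche \cite{BGZ} proved that knapsack for the lamplighter group $(\Z/2\Z) \wr G$ is decidable exactly when the \emph{positive intersection knapsack problem} for $G$ is decidable. In this problem several segments of one product of powers must evaluate to $1$. They showed that it is decidable for $\BS(1,q)$ and undecidable for the Heisenberg group.

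We settle this problem for every f.g.\ abelian-by-cyclic group: it is decidable if and only if $A$ is of scalar type. We also settle it for every virtually polycyclic group: it is decidable if and only if the group is virtually abelian (Corollary~\ref{cor-polycyclic}). In particular, it is undecidable for every lattice $\Z^2 \rtimes \Z$ of the three-dimensional solvable Lie group $\mathrm{Sol}$.

\subsection{Methods}
For integer scalars, our algorithm uses the translation into B\"uchi arithmetic from \cite{GLZ}. For scalars such as $3/2$ we use a pumping argument instead.

For undecidability, let $\gamma$ be a quotient of two eigenvalues of $t$ that is not a root of unity. We first show that knapsack equations can express divisibility between polynomials in powers of $\gamma$. We then read off integers by means of the congruence
\[
\frac{\gamma^{kx}-1}{\gamma^x-1} \equiv k \pmod{\gamma^x-1}.
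\]
Congruences of this kind are a classical tool in work on Hilbert's tenth problem, see e.g.\ \cite{Denef,Mat}. They give multiplication modulo $\gamma^x-1$, and the main difficulty is to force $k$ to be small compared with the modulus. If $\gamma$ is a unit, one inequality suffices. If $\gamma$ is not a unit, we define a relation which forces all prime factors of one exponent to divide another exponent. The required bound then comes from the unconditional $abc$-type inequality of Stewart and Yu \cite{SY}.

\section{Preliminaries}

We write $\N = \{0,1,2,\ldots\}$ and $[a,b] = \{z \in \Z \mid a \le z \le b\}$. By a \emph{power} of a number, matrix or automorphism in a phrase such as ``has a rational power'' we mean one with exponent at least $1$. We use standard facts about Presburger arithmetic, semilinear sets and rational polyhedral cones. We also use the Davis-Putnam-Robinson-Matiyasevich theorem in the following form \cite{Mat}: there is a polynomial $H$ over $\Z$ such that the set
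\begin{equation} \label{eq-dprm}
E = \{ a \in \N \mid \exists k \in \N^s \colon H(k) = a \}
\end{equation}
is undecidable.

\subsection{Algebraic numbers} \label{sec-numbers}
Let $L$ be a number field of degree $d$ with ring of integers $\OO$. We normalize its absolute values $|\cdot|_v$ so that the product formula holds, with $|x|_\fq = |\OO/\fq|^{-\mathrm{ord}_\fq(x)}$ at a prime $\fq$. Let $\gamma \in L \setminus \{0\}$ not be a root of unity. Let $S$ be the finite set of rational primes that lie below a prime of $L$ at which $\gamma$ is not a unit. Then $\gamma$ is a unit of the Dedekind ring $R = \OO[1/p : p \in S]$. We put
\[
\pi_x = \gamma^x - 1 \quad (x \in \Z), \qquad \Delta_x = |R/\pi_x R| \quad (x \ge 1).
\]
Divisibility and congruences that involve some $\pi_x$ always refer to $R$. By the product formula,
\begin{equation} \label{eq-Delta}
\Delta_x = \prod_{v} |\pi_x|_v,
\end{equation}
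where $v$ runs over the infinite places and the places above $S$.

\begin{fact} \label{fact-pi}
Let $x,y \ge 1$ and $k \in \Z$.
\begin{enumerate}[(a)]
\item $\pi_x R + \pi_y R = \pi_{\gcd(x,y)} R$.
\item $\pi_x \mid \pi_{kx}$ and $\pi_{kx}/\pi_x \equiv k \pmod{\pi_x}$.
\item The sequence $(\log \Delta_x)/x$ converges to some $\eta > 0$.
\item If $x$ is sufficiently large, then for all $z \in \N$ we have $\pi_x \mid \pi_z$ if and only if $x \mid z$.
\end{enumerate}
\end{fact}

\begin{proof}
Statements (a) and (b) follow from the Euclidean algorithm and the geometric series. For (c) we use \eqref{eq-Delta}. If $|\gamma|_v \ne 1$, then $\log |\pi_x|_v = x \log \max(1,|\gamma|_v) + O(1)$. If $|\gamma|_v = 1$, then $\log |\pi_x|_v = O(1+\log x)$. The latter is elementary for finite $v$, and for infinite $v$ it follows from Baker's lower bound for linear forms in logarithms \cite[Theorem~3.1]{Baker}. Hence $\eta = \sum_v \log\max(1,|\gamma|_v)$, which is positive by Kronecker's theorem. For (d), suppose that $\pi_x \mid \pi_z$ and $x \nmid z$. By (a) we get $\Delta_x = \Delta_g$ for $g = \gcd(x,z) \le x/2$. For large $x$ this contradicts (c).
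\end{proof}

\begin{theorem}[Stewart and Yu \cite{SY}] \label{thm-SY}
There is a constant $C$ with the following property. If $a,b,c$ are coprime positive integers with $a+b=c$, and $P$ is the product of the distinct primes dividing $abc$, then $\log c \le C P^{1/3} (\log P)^3$.
\end{theorem}

\subsection{Groups}

\subsubsection{Abelian-by-cyclic groups}
Let $\Lambda = \Z[t,t^{-1}]$ and let $A$ be a f.g.\ $\Lambda$-module. The group $A \rtimes \Z$ consists of the pairs $(u,y) \in A \times \Z$ with
\[
(u,y)(v,z) = (u + t^y v, y+z).
\]
We also write $t$ for $(0,1)$ and $u$ for $(u,0)$. Every f.g.\ group with an abelian normal subgroup and infinite cyclic quotient is of this form. If $\alpha$ is not a root of unity, then $T(\alpha) \cong \Z[\alpha,\alpha^{-1}] \rtimes \Z$, where $t$ acts by multiplication with $\alpha$.

Since $\Q[t,t^{-1}]$ is a principal ideal domain, we have
\begin{equation} \label{eq-V}
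\Q \otimes A \cong V \oplus \Q[t,t^{-1}]^r,
\end{equation}
where the torsion submodule $V$ is the largest submodule of finite dimension over $\Q$. We call $A$ of \emph{scalar type} if a power of $t$ acts on $V$ as multiplication by a rational number. This includes the case $V = 0$. If $A$ is of scalar type, then so is $A^m$.

\subsubsection{Knapsack and intersection knapsack} \label{sec-knapsack}
A \emph{knapsack expression} over $G$ is a product $e_1 \cdots e_s$ in which each factor is a constant $g \in G$ or a power $g^x$. Each power has its own variable $x$, which ranges over $\N$. The \emph{positive intersection knapsack problem} $\IKP(G)$ of \cite{BGZ} is defined as follows:
\begin{description}
\item[Input] A knapsack expression $e_1 \cdots e_s$ and a set of pairs $(i,j)$ with $0 \le i < j \le s$, called \emph{loops}.
\item[Question] Are there values of the variables such that $e_{i+1} \cdots e_j = 1$ for every loop $(i,j)$?
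\end{description}
The knapsack problem $\KP(G)$ is equivalent to the special case with the single loop $(0,s)$. Decidability of either problem passes to f.g.\ subgroups.

\begin{theorem}[special case of \cite{BGZ}] \label{thm-BGZ}
Let $K$ be a non-trivial f.g.\ abelian group, let $G$ be an infinite f.g.\ group, and let $K \wr G = (\bigoplus_G K) \rtimes G$. Then $\KP(K \wr G)$ is decidable if and only if $\IKP(G)$ is decidable.
\end{theorem}

A \emph{system} over $G$ is a finite set of constraints $\xi' = \xi g$ and $\xi' \in \xi g^{\N}$ with constants $g \in G$ and variables $\xi,\xi'$ over $G$. We view the constraints as edges and require the resulting graph to be connected. One variable may be fixed to $1$, because the constraints are invariant under left multiplication. Solvability of systems reduces to $\IKP(G)$. To see this, take a walk through all edges of the graph. Write down one factor for each step, using $g^{-1}$ if the edge is traversed backwards and a new variable for each power. Then add a loop for any two visits of the same vertex.

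\section{Knapsack for modules of scalar type}

In this section we prove the positive half of the dichotomy:

\begin{theorem} \label{thm-decidable}
If $A$ is of scalar type, then $\IKP(A \rtimes \Z)$ is decidable.
\end{theorem}

\subsection{Two lemmas}
The first lemma splits an arbitrary module into three parts.

\begin{lemma} \label{lem-embed}
Every f.g.\ $\Lambda$-module $A$ embeds into $V \oplus W \oplus F$. Here $V$ is as in \eqref{eq-V}, $W$ is a finite direct sum of modules $\Lambda$ and $\Lambda/p^e\Lambda$ with $p$ prime, and $F$ is finite.
\end{lemma}

\begin{proof}
Since $A$ is Noetherian, its $\Z$-torsion subgroup has a finite exponent $N$, and it meets $NA$ trivially. Hence $A$ embeds into $(\Q \otimes A) \oplus A/NA$. After clearing denominators, the image of $A$ in the first summand lies in $V \oplus \Lambda^r$.

The module $A/NA$ is a direct sum of modules $B$, each annihilated by a power of some prime $p$. The localization $\Lambda_{(p)}$ is a discrete valuation ring with uniformizer $p$, so $B_{(p)}$ is a finite direct sum of modules $\Lambda_{(p)}/p^e\Lambda_{(p)}$. Clearing denominators gives a homomorphism from $B$ to a direct sum of modules $\Lambda/p^e\Lambda$. Its kernel is f.g.\ and is annihilated by a power of $p$ and by a polynomial that is non-zero modulo $p$. So the kernel is finite. Finally, f.g.\ $\Lambda$-modules are residually finite, so this kernel injects into a finite quotient of $B$.
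\end{proof}

The second lemma deals with the equations that arise in $V$.

\begin{lemma} \label{lem-scalar}
Let $\rho > 1$ be rational. The following problem is decidable. Given are vectors $b_1,\ldots,b_r \in \Z^n$, integer matrices $U_1,\ldots,U_r$ with $n$ rows, and infinite arithmetic progressions $D_1,\ldots,D_{r-1} \subseteq \N$. The question is whether there are integers $h_j$ with $h_{j+1} - h_j \in D_j$ and vectors $\xi_j$ over $\N$ such that
\begin{equation} \label{eq-scalar}
\sum_{j=1}^r \rho^{h_j} (b_j + U_j \xi_j) = 0.
\end{equation}
\end{lemma}

\begin{proof}
If $\rho$ is an integer, we argue as in \cite{GLZ}. We may assume $h_1 = 0$. Take $\rho^{h_j}$ and the entries of $\rho^{h_j}\xi_j$ as new unknowns. Then \eqref{eq-scalar} is linear. The remaining conditions say that certain numbers are powers of $\rho$ with gaps in the $D_j$, and that other numbers are non-negative multiples of these powers. All of this can be stated in B\"uchi arithmetic in base $\rho$, which is decidable \cite{BHMV}.

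Now let $\rho = p/q$ with coprime integers $p > q > 1$. We use induction on $r$. For $r=1$ we have an integer program. For $r \ge 2$ it suffices to compute a number $g_0$ such that every solvable instance has a solution whose last gap $g = h_r - h_{r-1}$ is at most $g_0$. Indeed, for fixed $g$ we can merge the last two summands and clear denominators, which gives an instance with $r-1$ summands.

Take a solution, and shift the exponents so that $h_{r-1} = 0$ and $h_r = g$. Let $e = -h_1 \ge 0$ and
\[
c = b_r + U_r \xi_r \in \Z^n, \qquad s = \sum_{j<r} \rho^{h_j}(b_j + U_j\xi_j) \in \Z[1/p]^n .
\]
From $\rho^g c + s = 0$ we get $c = q^g w$ and $s = -p^g w$ for some $w \in \Z^n$.

Let $\mathcal{C}^+$ be the real cone generated by the columns of $U_r$, and let $\mathcal{C}^-$ be the cone generated by the columns of $U = (U_1 | \cdots | U_{r-1})$. Describe both cones by finitely many inequalities $\lambda \ge 0$ with integer linear forms $\lambda$. Let $C \in \N$ bound $\sum_j |\lambda(b_j)|$ for all these forms. The forms of $\mathcal{C}^+$ satisfy $q^g \lambda(w) \ge -C$. The forms of $\mathcal{C}^-$ satisfy $p^g \lambda(-w) \ge -C$, because $0 < \rho^{h_j} \le 1$ for $j<r$. Since $\lambda(w)$ is an integer, $g \ge C$ implies $w \in \mathcal{C}^+$ and $-w \in \mathcal{C}^-$. Assume this from now on.

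Let $\delta$ be the product of the absolute values of all non-zero minors of $U_r$ and $U$. By Carath\'eodory's theorem and Cramer's rule, $\delta w$ is an $\N$-linear combination of the columns of $U_r$, and $-\delta w$ is one of the columns of $U$. So by increasing $\xi_r$ we can add any non-negative integer multiple of $\delta w$ to $c$. Since $q^e \rho^{-h_j} \in \N$ for $j<r$, by increasing $\xi_1,\ldots,\xi_{r-1}$ we can add any non-negative integer multiple of $-\delta q^e w$ to $s$.

Write $D_{r-1} = a + b\N$ and $g' = g - b\varphi(\delta)$, where $\varphi$ is Euler's function. Suppose that $g' \ge a + C + \delta$. Then $g' \in D_{r-1}$. We claim that the congruences
\[
q^{g'} \nu \equiv q^g \pmod{\delta}, \qquad p^{g'} \nu \equiv p^g \pmod{\delta q^e}
\]
have a common solution $\nu$. This can be checked one prime at a time. At a prime dividing $q$, the first congruence holds automatically since $g' \ge \delta$, and the second is solvable since $p$ is invertible. At a prime dividing $p$, the roles are exchanged. At any other prime, $\nu = 1$ works since $\varphi(\delta)$ divides $g-g'$.

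Choose a large such $\nu$. Then we can change $c$ into $q^{g'}\nu w$ and $s$ into $-p^{g'}\nu w$. This is a solution with last gap $g' < g$. Hence we can take $g_0 = a + C + \delta + b\varphi(\delta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-decidable}}
Fix an embedding of $A$ into $V \oplus W \oplus F$ as in Lemma~\ref{lem-embed}. Choose $k \ge 1$ such that $t^k$ acts trivially on $F$ and as a rational scalar $\rho > 0$ on $V$. If $V = 0$, put $\rho = 1$. After replacing $t$ by $t^{-1}$ if necessary, we have $\rho \ge 1$. The algorithm has three steps. In each step it may branch into finitely many cases.

\medskip
\paragraph{\bf Step 1:} Writing the loops as equations in $A$.
We branch over the residues of all variables modulo $k|F|$, and replace $g^x$ by $g^r (g^{k|F|})^{x'}$. Afterwards every power has the form $(v,\kappa)^x$, where $k$ divides $\kappa$ and the $F$-component of $v$ is zero. Let $e_1 \cdots e_s$ be the resulting expression. Let $y_l$ be the $\Z$-component of $e_1 \cdots e_l$, with $y_0 = 0$. We call the $y_l$ \emph{positions}. Their residues modulo $k$ are known.

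A loop $(i,j)$ is satisfied if and only if $y_i = y_j$ and $c_{i+1} + \cdots + c_j = 0$, where
\[
c_l = \begin{cases}
t^{y_{l-1}} v & \text{if $e_l$ is the constant $(v,\kappa)$,} \\
t^{y_{l-1}} (1 + t^\kappa + \cdots + t^{\kappa(x-1)}) v & \text{if $e_l = (v,\kappa)^x$.}
\end{cases}
\]
The $F$-components of the $c_l$ are known, so we can check the equations in $F$ directly. If $\rho = 1$, the equations in $V$ are linear equations in the variables.

For a power with $\kappa \ne 0$ we have $(t^\kappa - 1) c_l = (t^{y_l} - t^{y_{l-1}})v$. Let $f$ be the product of all these polynomials $t^\kappa - 1$. Multiplication by $f$ is injective on $W$, and also on $V$ if $\rho > 1$. After multiplying by $f$, each equation in $W$, and each equation in $V$ if $\rho>1$, has the form
\begin{equation} \label{eq-sparse}
\sum_{l=0}^s t^{y_l} (b_l + x_{l+1} v_l) = 0
\end{equation}
with known $b_l$ and $v_l$. The term $x_{l+1}v_l$ is present only if $e_{l+1}$ has the form $(v,0)^{x_{l+1}}$. The variable of a power with $\kappa \ne 0$ no longer occurs. It only contributes the condition $y_l - y_{l-1} \in \kappa\N$.

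\medskip
\paragraph{\bf Step 2:} Grouping the positions.
Choose $D$ such that $|\kappa| \le D$ for all factors, and such that all exponents of $t$ in the $W$-components of the $b_l$ and $v_l$ lie in $[-D,D]$. Let $K$ be a positive common multiple of $k$ and all non-zero $\kappa$. We branch over the order of the positions. For each gap between neighbours in this order, we either fix a value of at most $2D$, or we declare the gap to be larger than $2D$ and fix its residue modulo $K$.

These choices decide all conditions that involve only positions. They are $y_i = y_j$ for a loop, $y_l - y_{l-1} = \kappa$ for a constant, and $y_l - y_{l-1} \in \kappa\N$ for a power. We discard the branches in which one of them fails.

The large gaps divide the positions into \emph{clusters}. Inside a cluster all differences are known. In the $W$-component of \eqref{eq-sparse}, terms from different clusters have disjoint supports. Therefore the equations in $W$ amount to linear equations and congruences, each of which involves the variables $x_{l+1}$ of only one cluster.

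\medskip
\paragraph{\bf Step 3:} Solving the equations in $V$.
If $\rho = 1$, all remaining conditions belong to Presburger arithmetic, and we are done.

Let $\rho > 1$. Suppose that there are $r$ clusters, and write the least position of the $j$-th cluster as $kh_j + o_j$ with a known $o_j \in [0,k-1]$. The differences $h_{j+1} - h_j$ range independently over infinite arithmetic progressions in $\N$. We combine the equations in $V$ for all loops into one vector equation and clear denominators. It takes the form $\sum_j \rho^{h_j} u_j = 0$, where $u_j$ is an affine function with integer coefficients of the variables of the $j$-th cluster. By Step~2, the $u_j$ range independently over computable semilinear sets. We branch over their linear components and apply Lemma~\ref{lem-scalar}. \qed

\section{Knapsack for modules that are not of scalar type}

We now turn to the negative half. Here even the elements $g_i$ of the knapsack equation can be fixed.

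\begin{theorem} \label{thm-undecidable}
Suppose that $A$ is not of scalar type. Then the following hold.
\begin{enumerate}[(i)]
\item There are $m \ge 1$ and $g_1, \ldots, g_d \in A^m \rtimes \Z$ such that membership in $g_1^\N \cdots g_d^\N$ is undecidable.
\item $\IKP(A \rtimes \Z)$ is undecidable.
\end{enumerate}
\end{theorem}

Let $M \in \GL(n,\Q)$ be a matrix that has no scalar power. In particular $n \ge 2$. We work with a structure $\ZM$ that has two sorts, both of which are copies of $\Z$:
\begin{itemize}
\item \emph{numbers} $X, U, \ldots$, with $+$, $\le$ and integer constants, and
\item \emph{positions} $x,y,z,w$, with $\le$ and the constant $0$.
\end{itemize}
The only link between the sorts is the relation
\[
Z \in \Z M^y,
\]
where $Z$ is an $n \times n$ matrix of numbers and $y$ is a position. Throughout this section, \emph{definable} means definable in $\ZM$ by a formula built from atoms with $\wedge$, $\vee$ and $\exists$. The main work goes into the following statement.

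\begin{proposition} \label{prop-main}
Some undecidable set of tuples of numbers is definable.
\end{proposition}

\subsection{Homogeneous equations}
Let $F_1, \ldots, F_s$ be polynomials in the entries of matrices $Y_1,\ldots,Y_r$. We call them \emph{balanced} if for each $j$ they are all homogeneous of the same degree in the entries of $Y_j$. Our first goal is to define the relation
\begin{equation} \label{eq-balanced}
\sum_{i=1}^s F_i(M^{y_1},\ldots,M^{y_r})\, X_i = 0 .
\end{equation}
The obstacle is that $M^y$ may have denominators, whereas numbers are integers. We write $Y[a]$ for the entry of $Y$ with index $a \in [1,n]^2$. A \emph{chart} is a tuple $\mathbf{a} = (a_1,\ldots,a_r)$ of indices. It is \emph{valid} at $y = (y_1,\ldots,y_r)$ if $M^{y_j}[a_j] \ne 0$ for all $j$. For a prime $p$, it is \emph{$p$-good} at $y$ if for each $j$ the $p$-adic absolute value of $M^{y_j}[a_j]$ is at least $1$ and is maximal among the entries of $M^{y_j}$.

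\begin{lemma} \label{lem-chart}
Let $F_1,\ldots,F_s$ be balanced with integer coefficients. For each chart $\mathbf{a}$ there is a definable relation $W_{\mathbf{a}}(y,X)$ that implies \eqref{eq-balanced} and has the following property. If $(y,X)$ satisfies \eqref{eq-balanced} and $\mathbf{a}$ is valid at $y$, then $\{ N \in \Z \mid W_{\mathbf{a}}(y,NX) \}$ is a non-zero ideal. If $\mathbf{a}$ is $p$-good at $y$, this ideal is not contained in $p\Z$.
\end{lemma}

\begin{proof}
The formula first states that $\mathbf{a}$ is valid, by requiring for each $j$ a matrix $Z \in \Z M^{y_j}$ with $Z[a_j] \ge 1$. We divide \eqref{eq-balanced} by suitable powers of the entries $M^{y_j}[a_j]$. Its left-hand side becomes an integer linear combination of terms, each of which is some $X_i$ times a product of quotients $M^{y_j}[b]/M^{y_j}[a_j]$. The formula evaluates these terms one factor at a time. It passes from an intermediate value $U$ to the next value $U'$ by
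\[
\exists Z \colon Z \in \Z M^{y_j} \wedge Z[a_j] = U \wedge Z[b] = U' .
\]
Finally it states that the linear combination is zero.

Fix $y$ such that $\mathbf{a}$ is valid. In the step above we must have $Z = \theta M^{y_j}$ with $\theta = U/M^{y_j}[a_j]$. So all values $\theta$ and all entries of the matrices $Z$ are $\Q$-linear functions of $X$. The formula holds if and only if $X$ satisfies \eqref{eq-balanced} and these finitely many functions take integer values. If $\mathbf{a}$ is $p$-good, their coefficients have no $p$ in the denominator. The lemma follows.
\end{proof}

\begin{lemma} \label{lem-addition}
The relations $y_1 + y_2 = y_3$ and $y = 1$ on positions are definable.
\end{lemma}

\begin{proof}
Let $F$ be a single balanced polynomial over $\Z$. Some chart is valid at each $y$. Hence $F(M^{y_1},\ldots,M^{y_r}) = 0$ is equivalent to $\bigvee_{\mathbf{a}} \exists X \ge 1 \colon W_{\mathbf{a}}(y,X)$. Since $M$ has no scalar power, $y_1+y_2=y_3$ holds if and only if $M^{y_1}M^{y_2}$ and $M^{y_3}$ are proportional. Likewise, $y=1$ holds if and only if $M^y$ and $M$ are proportional. Proportionality is the vanishing of certain $2 \times 2$ minors, and each minor is balanced.
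\end{proof}

Next we remove the unknown factor $N$ by using $M^{-y}$ together with $M^y$.

\begin{lemma} \label{lem-balanced}
For all balanced $F_1,\ldots,F_s$ with algebraic coefficients, the relation \eqref{eq-balanced} is definable.
\end{lemma}

\begin{proof}
By expanding the coefficients in a $\Q$-basis of the field they generate, we reduce to integer coefficients. Let $J \subseteq [1,r]$. For each $j \in J$, replace $Y_j$ by its adjugate and $y_j$ by $-y_j$. The new polynomials are balanced. The new equation is equivalent to \eqref{eq-balanced}, because the adjugate of $M^{-y}$ is a non-zero multiple of $M^y$. Lemmas~\ref{lem-chart} and~\ref{lem-addition} give definable relations $W_{J,\mathbf{a}}(y,X)$ for this equation. We claim that \eqref{eq-balanced} holds if and only if
\[
X = \sum_{J,\mathbf{a}} X^{J,\mathbf{a}}, \quad \text{where each tuple $X^{J,\mathbf{a}}$ is zero or satisfies $W_{J,\mathbf{a}}(y,X^{J,\mathbf{a}})$.}
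\]
This condition implies \eqref{eq-balanced} by linearity. Conversely, let $(y,X)$ satisfy \eqref{eq-balanced} and let $p$ be a prime. Since $M^{y_j}M^{-y_j}$ is the identity matrix, one of the two factors has an entry of $p$-adic absolute value at least $1$. So for some $J$ there is a $p$-good chart. Hence the ideals from Lemma~\ref{lem-chart}, taken over all $J$ and all valid charts, generate $\Z$. We write $1$ as a sum of elements of these ideals and multiply by $X$.
\end{proof}

This already settles the case in which a unipotent action is available.

\begin{lemma} \label{lem-unipotent}
Proposition~\ref{prop-main} holds if all quotients of eigenvalues of $M$ are roots of unity.
\end{lemma}

\begin{proof}
In this case $M^k = c(I+N)$ for some $k \ge 1$, some $c \in \Q \setminus \{0\}$ and some nilpotent $N \ne 0$. Choose $v \in \Q^n$ with $Nv \ne 0 = N^2 v$. Then $M^{ky}v = c^y(v + yNv)$ for all $y \in \Z$. So $c^y$ and $yc^y$ are linear forms in the entries of $M^{ky}$. By Lemmas~\ref{lem-addition} and~\ref{lem-balanced}, the relation $X' = yX$ is definable. Now $X_3 = X_1X_2$ is equivalent to $\exists y \colon X_1 = y \cdot 1 \wedge X_3 = yX_2$. Hence the set \eqref{eq-dprm} is definable.
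\end{proof}

\subsection{Divisibility}
From now on, let $\gamma$ be a quotient of two eigenvalues of $M$ that is not a root of unity. Let $L$ be the splitting field of the characteristic polynomial of $M$. We use the notation $d, \OO, S, R, \pi_x, \Delta_x, \eta$ of Section~\ref{sec-numbers}. The letter $\sigma$ ranges over $\mathrm{Gal}(L/\Q)$, and $\omega_1,\ldots,\omega_d$ is a $\Z$-basis of $\OO$. A \emph{$\gamma$-polynomial} is a Laurent polynomial over $L$ in the powers $\sigma(\gamma)^{y_j}$, where the $y_j$ are position variables.

\begin{lemma} \label{lem-divisibility}
Let $f, f_0, \ldots, f_s$ be $\gamma$-polynomials and $g = f_0 + \sum_{i=1}^s f_i X_i$. Then the relations $g = 0$ and $g \in fR$ are definable.
\end{lemma}

\begin{proof}
If $\lambda$ is an eigenvalue of $M$, then a left eigenvector expresses $\lambda^y$ as a linear form over $L$ in the entries of $M^y$. Each $\sigma(\gamma)$ is a quotient of eigenvalues. Thus $\sigma(\gamma)^y$ is a quotient of two linear forms that do not vanish at any $M^y$. After clearing denominators, $g=0$ has the form \eqref{eq-balanced}, where $f_0$ is multiplied by the number $1$.

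Let $I_z$ be the fractional ideal of $\OO$ generated by all $\sigma(\gamma)^{z}$ and $\sigma(\gamma)^{-z}$. The Galois group permutes the primes above each rational prime transitively. Therefore $I_z$ has order at most $-|z|$ at every prime above $S$, and order $0$ at all other primes. So $R = \bigcup_z I_z$. Hence $g \in fR$ holds if and only if there are a position $z$ and numbers $U_{\sigma,\epsilon,i}$ with
\[
g - f \sum_{\sigma} \sum_{\epsilon = \pm 1} \sum_{i=1}^d \omega_i\, \sigma(\gamma)^{\epsilon z}\, U_{\sigma,\epsilon,i} = 0 . \qedhere
\]
\end{proof}

For $x \ge 1$, we may also use the quotients $\pi_y/\pi_x$ inside the relations of Lemma~\ref{lem-divisibility}, since we can multiply through by a power of $\pi_x$.

\subsection{Prime factors of positions} \label{sec-rad}
In this subsection we assume that $\gamma$ is not a unit of $\OO$, and we fix $p \in S$. We will define a relation that restricts the prime factors of a position. It rests on the fact that $\Delta_x$ is not $p$-adically continuous in $x$. As an illustration, for $\gamma = 2$ we have $\Delta_1 = 1$, whereas $\Delta_\ell = 2^\ell - 1 \equiv 3 \pmod 4$ for every prime $\ell$.

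\begin{lemma} \label{lem-discontinuous}
There are $j \ge 1$ and a positive multiple $c_0$ of $p^j$ with the following property. For every prime $\ell \nmid c_0$ there is a positive divisor $c$ of $c_0$ such that the integer $\Delta_{c\ell}/\Delta_c$ is not congruent to $1$ modulo $p^j$.
\end{lemma}

\begin{proof}
Suppose not. Taking $j=i$ and $c_0 = p^i \, i!$ gives primes $\ell_i > i$ such that, for every $c \ge 1$, the sequence $\Delta_{c\ell_i}/\Delta_c$ tends to $1$ in $\Z_p$.

Let $a \in \N$ be the norm of the denominator ideal of $\gamma$, and let
\[
D_x = a^x \prod_\sigma (\sigma(\gamma)^x - 1) \in \Z \setminus \{0\} \qquad (x \ge 1).
\]
By \eqref{eq-Delta}, $\Delta_x$ is the product of $|D_x|$ and the values $|\pi_x|_\fq$ for the primes $\fq$ above $S$ at which $\gamma$ is a unit. For such $\fq$ we have $|\pi_{c\ell}|_\fq = |\pi_c|_\fq$ whenever $\ell$ is coprime to $|\OO/\fq|$ and to $|\OO/\fq|-1$. Hence $\Delta_{c\ell}/\Delta_c = \pm D_{c\ell}/D_c$ for all large primes $\ell$. We obtain
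\begin{equation} \label{eq-limit}
\lim_{i \to \infty} D_{c\ell_i}^2 = D_c^2 \quad \text{in $\Z_p$, for every $c \ge 1$.}
\end{equation}

Expand $D_x^2 = \sum_\theta m_\theta \theta^x$ with distinct non-zero $\theta \in L$ and non-zero $m_\theta \in \Z$. All $\theta$ lie in $\OO$, because $a$ times any subproduct of $\prod_\sigma \sigma(\gamma)$ is integral. Fix a prime $\fp$ above $p$. We claim that some $\theta$ lies in $\fp$.

Let $e$ be the number of roots of unity in $L$. The $e$-th powers form a torsion-free subgroup $\Gamma$ of $L \setminus \{0\}$, so the group ring $\Z[\Gamma]$ is a domain. We grade it by $\mathrm{ord}_\fp$. The expansion of $x \mapsto D_{ex}^2$ is given by the element
\[
[a^e]^2 \prod_\sigma \big([\sigma(\gamma)^e] - [1]\big)^2 \in \Z[\Gamma].
\]
In a graded domain, the difference between the highest and the lowest degree is additive under products. Since $p \in S$, this difference is positive for one of the factors. So the $\theta$ do not all have the same order at $\fp$, which proves the claim.

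The unit group of the completion $L_\fp$ is compact. After passing to a subsequence, we can assume that $\theta^{\ell_i}$ tends to a unit $\tilde\theta$ for each $\theta \notin \fp$. For $\theta \in \fp$ it tends to $0$. Now \eqref{eq-limit} yields
\[
\sum_{\theta \notin \fp} m_\theta\, \tilde\theta^{\,c} = \sum_\theta m_\theta\, \theta^c \qquad \text{for all } c \ge 1.
\]
Exponential functions with distinct non-zero bases are linearly independent. But a base from $\fp$ occurs on the right and not on the left, which is a contradiction.
\end{proof}

Fix $j$ and $c_0$ as in the lemma, and let $\Phi$ be the $p^j$-th cyclotomic polynomial. We let $\Rad(x,y)$ state that $x$ and $y$ are positive multiples of $c_0$ and that
\begin{equation} \label{eq-rad}
\exists \kappa \in R \colon\ \pi_y \mid \Phi(\kappa)\, \pi_x .
\end{equation}

\begin{lemma} \label{lem-rad}
The relation $\Rad$ on positions is definable. Moreover:
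\begin{enumerate}[(a)]
\item If $\Rad(x,y)$ holds, then every prime factor of $y$ divides $x$.
\item If $x$ is a positive multiple of $c_0$, then $\Rad(x,p^s x)$ holds for all $s \ge 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the residue of $\kappa$ modulo $\pi_y$ matters, and $\OO$ maps onto the finite ring $R/\pi_yR$. By Fact~\ref{fact-pi}(b) we may therefore replace $\kappa$ in \eqref{eq-rad} by $\sum_i \omega_i\, \pi_{z_i}/\pi_y$, where the $z_i$ are positions with $\pi_y \mid \pi_{z_i}$. So $\Rad$ is definable by Lemma~\ref{lem-divisibility}.

For (a), suppose that a prime $\ell$ divides $y$ but not $x$. Then $\ell \nmid c_0$, and we take $c$ from Lemma~\ref{lem-discontinuous}. We have $c\ell \mid y$ and $\gcd(c\ell,x) = c$. Let $\fq$ be a prime of $R$ that divides $\pi_{c\ell}/\pi_c$. By Fact~\ref{fact-pi}(a), $\mathrm{ord}_\fq(\pi_c)$ is the minimum of $\mathrm{ord}_\fq(\pi_{c\ell})$ and $\mathrm{ord}_\fq(\pi_x)$. Hence
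\[
\mathrm{ord}_\fq(\pi_x) = \mathrm{ord}_\fq(\pi_c) < \mathrm{ord}_\fq(\pi_{c\ell}) \le \mathrm{ord}_\fq(\pi_y),
\]
and \eqref{eq-rad} gives $\Phi(\kappa) \in \fq$. Since $p$ is a unit of $R$, the element $\kappa$ has multiplicative order $p^j$ modulo $\fq$. So $|R/\fq| \equiv 1 \pmod{p^j}$. The number $\Delta_{c\ell}/\Delta_c$ is a product of such norms, which contradicts the choice of $c$.

For (b), let $y = p^s x$. By the Chinese remainder theorem, it suffices to satisfy \eqref{eq-rad} at each prime $\fq \mid \pi_y$ of $R$ separately. If $\fq \mid \pi_x$, then $\pi_y/\pi_x \equiv p^s$ is a unit modulo $\fq$, and every $\kappa$ works. Otherwise the order of $\gamma$ modulo $\fq$ divides $p^s x$ but not $x$. As $p^j \mid x$, this order is divisible by $p^j$. Hence $\Phi$ has a simple root modulo $\fq$, which lifts to every power of $\fq$.
\end{proof}

\subsection{Bounded quotients}
We now drop the assumption of Section~\ref{sec-rad}. The next lemma provides integers that are small compared with the modulus $\pi_x$.

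\begin{lemma} \label{lem-bounded}
For every $\varepsilon > 0$ there is a definable relation $B(x,y)$ on positions with the following properties.
\begin{enumerate}[(a)]
\item If $B(x,y)$ holds, then $x \ge 1$, $\pi_x \mid \pi_y$, and $\pi_y/\pi_x \equiv k \pmod{\pi_x}$ for some integer $k$ with $0 \le k \le \exp(\varepsilon x)$.
\item For every $K \in \N$ there are arbitrarily large $x$ such that $B(x,kx)$ holds for all $k \in [0,K]$.
\end{enumerate}
\end{lemma}

\begin{proof}
First assume that $\gamma$ is a unit of $\OO$. Then $R = \OO$, and $\Delta_w^2 = \prod_\sigma (\sigma(\gamma)^w - 1)^2$ is a $\gamma$-polynomial for $w \ge 1$. By Fact~\ref{fact-pi}(c) there is a positive integer $C$ with $\Delta_w^2 \le \exp(\varepsilon Cw)$ for all $w \ge 1$. Let $B(x,y)$ state that there are a position $w \ge 1$ and numbers $U,X$ with
\[
x = Cw \ \wedge\ U = \Delta_w^2 \ \wedge\ 0 \le X \le U \ \wedge\ \pi_x^2 \mid \pi_y - X\pi_x .
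\]
This is definable by Lemmas~\ref{lem-addition} and~\ref{lem-divisibility}. Property (a) holds with $k=X$. Property (b) follows from Fact~\ref{fact-pi}(b), since $\Delta_w$ tends to infinity.

Now assume that $\gamma$ is not a unit, and let $p$ and $c_0$ be as in Section~\ref{sec-rad}. For a large constant $x_0$, let $B(x,y)$ state that $x \ge x_0$, that $\pi_x \mid \pi_y$, and that there are positions $w,z$ with
\[
w \le x \ \wedge\ 0 \le y \le z \ \wedge\ \Rad(c_0,w) \ \wedge\ \Rad(x,z) \ \wedge\ \Rad(x+c_0,z+w).
\]
Suppose that this holds. By Lemma~\ref{lem-rad}(a), every prime factor of $wz(z+w)$ divides $x(x+c_0)$. We divide $w$, $z$ and $z+w$ by their greatest common divisor, which is at most $x$, and apply Theorem~\ref{thm-SY}. This gives
\[
\log(z/x) = O\big(x^{2/3}(\log x)^3\big).
\]
If $x_0$ is large enough, we get $z/x \le \exp(\varepsilon x)$, and also $y = kx$ for some $k \in \N$ by Fact~\ref{fact-pi}(d). Since $k \le z/x$, property (a) follows from Fact~\ref{fact-pi}(b).

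For (b), choose $s$ with $p^s \ge K$. Let $x$ be any multiple of $c_0$ with $x \ge \max(x_0, p^s c_0)$. Put $w = p^s c_0$ and $z = p^s x$, so that $z+w = p^s(x+c_0)$. By Lemma~\ref{lem-rad}(b), these positions witness $B(x,kx)$ for all $k \in [0,K]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-main}]
By Lemma~\ref{lem-unipotent} we can assume that $\gamma$ exists. Let $H$ and $E$ be as in \eqref{eq-dprm}, and let $e \ge 1$ be the degree of $H$. Take $B$ from Lemma~\ref{lem-bounded} with $\varepsilon = \eta/(2de)$. For a large constant $x_1$, let $\Theta(X,z)$ state that there are positions $x,y_1,\ldots,y_s$ with
\[
x \ge x_1 \ \wedge\ x \ge z \ \wedge\ \bigwedge_{i=1}^s B(x,y_i) \ \wedge\ \pi_x \,\Big|\, H\Big(\frac{\pi_{y_1}}{\pi_x},\ldots,\frac{\pi_{y_s}}{\pi_x}\Big) - X .
\]
This relation is definable. We claim that for $a \in \N$ we have $\Theta(a,a)$ if and only if $a \in E$.

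If $H(k) = a$ with $k \in \N^s$, we choose a large $x$ by Lemma~\ref{lem-bounded}(b) and put $y_i = k_ix$. Then $\Theta(a,a)$ holds by Fact~\ref{fact-pi}(b). Conversely, suppose that $\Theta(a,a)$ holds. By Lemma~\ref{lem-bounded}(a) there is $k \in \N^s$ with all $k_i \le \exp(\varepsilon x)$ such that $\pi_x$ divides the integer $h = H(k) - a$. Since $a \le x$, we have $\log(1+|h|) \le e\varepsilon x + O(1)$, where the constant depends only on $H$ and $\varepsilon$. If $h \ne 0$, then $\Delta_x \le |R/hR| \le |h|^d$, and hence $\log \Delta_x \le \eta x/2 + O(1)$. For large $x_1$ this contradicts Fact~\ref{fact-pi}(c). So $h=0$ and $a \in E$.

It remains to replace the position $z$ by numbers. Consider the definable set of all $(X,Z)$ with $\exists z \colon Z \in \Z M^z \wedge \Theta(X,z)$. Given $a \in \N$, compute $c \ge 1$ such that $cM^a$ is an integer matrix. Then $cM^a \in \Z M^z$ holds only for $z = a$. So $(a,cM^a)$ belongs to the set if and only if $a \in E$.
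\end{proof}

\subsection{Proof of Theorem~\ref{thm-undecidable}}
We translate formulas over $\ZM$ into the two group problems.

\medskip
\paragraph{\bf Step 1:} Choosing $M$ and a conjunction.
Let $A_0$ be the preimage of $V$ in $A$, and let $N$ be the exponent of the $\Z$-torsion subgroup of $A$. The submodule $NA_0$ is $\Z$-torsion-free, so it embeds into $V$, and it spans $V$. Choose $e_1,\ldots,e_n \in NA_0$ that form a basis of $V$, and identify $\Z^n$ with the subgroup they generate. Let $M$ be the matrix of $t$ in this basis. It has no scalar power. For $u_j \in \Z^n$ we have $\sum_j t^{y_j}u_j = 0$ in $A$ if and only if $\sum_j M^{y_j}u_j = 0$ in $\Q^n$.

Bring the formula from Proposition~\ref{prop-main} into disjunctive normal form. Split each disjunct further according to the total preorders of its positions, including $0$, that satisfy its order atoms, and identify equivalent positions. A finite union of decidable sets is decidable. So one of the resulting existentially quantified conjunctions $\psi$ defines an undecidable set. It consists of
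\begin{itemize}
\item a chain $y_1 \le \cdots \le y_r$ of all positions, where $y_o = 0$ for some index $o$,
\item linear equations and inequalities between numbers, and
\item atoms $Z \in \Z M^{y_j}$.
\end{itemize}

\medskip
\paragraph{\bf Step 2:} Proof of (i).
We write each atom $Z \in \Z M^{y_j}$ as the $n$ equations
\[
X\, t^{y_j} e_i - Z e_i = 0 \qquad (1 \le i \le n)
\]
in $A$, where $X$ is a new number variable. We \emph{attach} $X$ to $y_j$, and we attach all other number variables to $y_o = 0$. We turn inequalities into equations by slack variables, and view each linear equation as an equation in $\Z e_1 \subseteq A$. Finally we write each quantified number as a difference of two variables over $\N$, and move the constants and free variables to the right-hand sides.

Let $m$ be the number of equations. Together they form a single equation
\begin{equation} \label{eq-single}
\sum_{i} x_i\, t^{y_{j(i)}} v_i = h
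\end{equation}
in $A^m$. Here the $x_i$ are distinct variables over $\N$, and $x_i$ is attached to $y_{j(i)}$. The $v_i \in A^m$ are fixed, and $h \in A^m$ is computable from the values of the free variables. Let $P_j$ be the product of the powers $(v_i,0)^{x_i}$ with $j(i) = j$. Consider the knapsack equation
\[
P_o\, t^{z_o} P_{o+1} \cdots t^{z_{r-1}} P_r\, (t^{-1})^{z_r} P_1\, t^{z_1} \cdots P_{o-1}\, t^{z_{o-1}} = (h,0)
\]
over $A^m \rtimes \Z$. Its $\Z$-component says $z_r = z_1 + \cdots + z_{r-1}$. Its $A^m$-component is then \eqref{eq-single} for the positions with $y_o = 0$ and $y_{j+1} - y_j = z_j$. So it is solvable if and only if $\psi$ holds. Only $h$ depends on the input, which proves (i).

\medskip
\paragraph{\bf Step 3:} Proof of (ii).
We express $\psi$ by a system over $A \rtimes \Z$ in the sense of Section~\ref{sec-knapsack}. With auxiliary variables, a system can express $\xi' \in \xi K$ for $K = \langle t \rangle$ and for every subgroup $K \le \Z^n$. It can express $\xi' = \xi$ by taking $g=1$. A position $y$ is represented by the element $\tau = t^y \in \langle t \rangle$, and $y \le y'$ becomes $\tau' \in \tau t^\N$. A number $X$ attached to $y$ is represented by $\tau \cdot (Xe_1) \in \tau\langle e_1 \rangle$. From these representatives we obtain further elements as follows.
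\begin{itemize}
\item For $i \ne 1$, the element $\tau \cdot (Xe_i)$ is the only element in the intersection of $\tau\langle e_i \rangle$ and $\tau \cdot (Xe_1) \langle e_i - e_1 \rangle$.
\item For numbers $X_1,\ldots,X_n$ attached to $0$, the vector $\sum_i X_ie_i$ is the only element common to the $n$ cosets $X_ie_i + \langle e_l : l \ne i \rangle$.
\item For numbers $X,X'$ attached to $0$, the vector $(X+X')e_1$ is the only element in the intersection of $\langle e_1 \rangle$ and $Xe_1 + X'e_2 + \langle e_1 - e_2 \rangle$. Here we use $n \ge 2$.
\end{itemize}
Inequalities between numbers are expressed by edges labelled $e_1^\N$. Constants and the values of the free variables are expressed by constant edges starting at $1$. Finally, since $t^y \cdot (Xe_i) = (Xt^ye_i, y)$, the equation $Xt^ye_i = Ze_i$ is equivalent to $t^y \cdot (Xe_i) \in (Ze_i)\langle t \rangle$. All variables are connected to $1$. Thus $\psi$ reduces to solvability of systems, and hence to $\IKP(A \rtimes \Z)$. \qed

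\section{Matrix groups and wreath products}

Putting the two halves together, we obtain the dichotomy:

\begin{theorem} \label{thm-dichotomy}
Let $G = A \rtimes \Z$ be a f.g.\ abelian-by-cyclic group and let $K$ be a non-trivial f.g.\ abelian group. The following are equivalent:
\begin{enumerate}[(i)]
\item $A$ is of scalar type.
\item $\KP(A^m \rtimes \Z)$ is decidable for every $m \ge 1$.
\item $\IKP(G)$ is decidable.
\item $\KP(K \wr G)$ is decidable.
\end{enumerate}
If these conditions fail, then $\KP(A^m \rtimes \Z)$ is undecidable for all sufficiently large $m$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm-decidable}, applied to $A^m$ and to $A$, shows that (i) implies (ii) and (iii). The converse implications are Theorem~\ref{thm-undecidable}. Conditions (iii) and (iv) are equivalent by Theorem~\ref{thm-BGZ}. The last statement holds because $A^m \rtimes \Z$ embeds into $A^{m+1} \rtimes \Z$.
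\end{proof}

We can now answer the question from \cite{GLZ}.

\begin{theorem} \label{thm-T}
Let $\alpha \in \C \setminus \{0\}$.
\begin{enumerate}[(i)]
\item If $\alpha$ is transcendental or has a rational power, then $\KP(T(\beta))$ is decidable for all $m \ge 1$ and all $\beta$ with $\beta^m = \alpha$.
\item Otherwise there is $m_0$ such that $\KP(T(\beta))$ is undecidable for all $m \ge m_0$ and all $\beta$ with $\beta^m = \alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (i), $\beta$ is transcendental or has a rational power as well. If $\beta$ is a root of unity, then $T(\beta)$ is a finite extension of a f.g.\ abelian group, and knapsack is decidable \cite{KLZ}. Otherwise $\Z[\beta,\beta^{-1}]$ is of scalar type, and Theorem~\ref{thm-decidable} applies.

In case (ii), the module $A = \Z[\alpha,\alpha^{-1}]$ has $V = \Q(\alpha)$ and is not of scalar type. Let $k = [\Q(\beta):\Q(\alpha)]$. The elements $1,\beta,\ldots,\beta^{k-1}$ are linearly independent over $\Q(\alpha)$. So the subgroup $\bigoplus_{i<k} \beta^i A$ of $\Z[\beta,\beta^{-1}]$, together with $t^m$, generates a copy of $A^k \rtimes \Z$ in $T(\beta)$. The absolute logarithmic Weil height satisfies $h(\beta) = h(\alpha)/m > 0$. By Northcott's theorem, $k$ therefore tends to infinity with $m$. The claim follows from Theorem~\ref{thm-dichotomy}.
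\end{proof}

For wreath products, the dichotomy also covers all virtually polycyclic groups.

\begin{corollary} \label{cor-polycyclic}
Let $G$ be an infinite virtually polycyclic group and let $K$ be a non-trivial f.g.\ abelian group. Then $\IKP(G)$ and $\KP(K \wr G)$ are decidable if $G$ is virtually abelian, and both are undecidable otherwise.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm-BGZ} it suffices to consider $\IKP(G)$. If $G$ is virtually abelian, then the solutions of each loop form a computable semilinear set \cite{FLZ}, and we can intersect these sets.

Otherwise, choose a subgroup $H$ of minimal Hirsch length that is not virtually abelian. After passing to a subgroup of finite index, we have $H = H_1 \rtimes \Z$. By minimality $H_1$ is virtually abelian, so it has a characteristic subgroup $\Z^n$ of finite index. Then $\Z^n \rtimes \Z$ has finite index in $H$. Hence $t$ acts on $\Z^n$ by a matrix $M \in \GL(n,\Z)$ of infinite order. The only scalar matrices in $\GL(n,\Z)$ are $\pm I$, so $M$ has no scalar power. By Theorem~\ref{thm-undecidable}, $\IKP(\Z^n \rtimes \Z)$ is undecidable.
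\end{proof}

Finally, for a non-singular integer matrix $M$ of size $n$, let $\Gamma_M = (\bigcup_{j \ge 0} M^{-j}\Z^n) \rtimes \Z$, where $t$ acts as $M$. This group is an ascending HNN-extension of $\Z^n$, so it is finitely presented. Farb and Mosher \cite{FM} proved that for $|\det M_1|, |\det M_2| > 1$, the groups $\Gamma_{M_1}$ and $\Gamma_{M_2}$ are quasi-isometric if and only if a power of $M_1$ and a power of $M_2$ have the same absolute Jordan form. This is the Jordan form with each eigenvalue replaced by its absolute value.

\begin{corollary} \label{cor-qi}
There are two quasi-isometric finitely presented metabelian groups such that knapsack is decidable in one and undecidable in the other.
\end{corollary}

\begin{proof}
Let $M_1$ and $M_2$ be the block diagonal matrices consisting of $m$ copies of
\[
\begin{pmatrix} 5 & 0 \\ 0 & 5 \end{pmatrix} \quad\text{and}\quad \begin{pmatrix} 3 & -4 \\ 4 & 3 \end{pmatrix},
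\]
respectively. Both have absolute Jordan form $5I$. The first block is scalar. The second has no scalar power, because $(3+4i)/5$ is not a root of unity. For large $m$, the claim follows from Theorem~\ref{thm-dichotomy}.
\end{proof}

\section{Open problems}

The dichotomy leaves the following questions unanswered:
\begin{itemize}
\item The number of copies in Theorem~\ref{thm-undecidable}(i) depends on $A$, and our proof says nothing about knapsack for a single copy. Is $\KP(T(\alpha))$ decidable when $\alpha$ is the golden ratio? We only know that $\IKP(T(\alpha))$ is undecidable.
\item Knapsack for $\BS(1,q)$ belongs to $\NP$ \cite{GLZ}. Does this extend to all modules of scalar type? For non-integer scalars, the bounds in Lemma~\ref{lem-scalar} grow with each merging step and do not give such a result.
\item Our undecidability proof uses that the variables range over $\N$. Does the same dichotomy hold for variables over $\Z$, that is, for membership in products of cyclic subgroups?
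\item Can the classification of $\IKP$ be extended to all f.g.\ metabelian groups? A first case to consider is $\Z[1/6] \rtimes \Z^2$, where the two generators act by multiplication with $2$ and $3$. Each of its subgroups of the form $A \rtimes \Z$ with $A \le \Z[1/6]$ is of scalar type.
\end{itemize}

\end{document}
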